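\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\textup{D}}
\newcommand{\dx}{\,\textup{d}x}
\newcommand{\loc}{\textup{loc}}
\newcommand{\mc}{\mathcal}
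\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\title{\textbf{Unique continuation for differential inclusions\\ without rigidity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a non-affine Sobolev map whose gradient lies in the quasiconformal envelope of a closed set $\Gamma\subset\R^{n\times n}$. De Philippis, Guerra and Tione asked whether $\D u$ can belong to $\Gamma$ on a set of positive measure, and excluded this when $\Gamma$ satisfies a rigidity estimate. We show that for $n\ge3$ no hypothesis on $\Gamma$ is needed. For $n=2$ and $\Gamma$ elliptic, we show that such maps exist if and only if $\mc H^2(\Gamma)>0$. We also prove power-type estimates with constants independent of $\Gamma$. For compact elliptic sets in $\R^{2\times2}$, they show that $\dist(\D u,\Gamma)$ always has a locally integrable negative power if and only if $\Gamma$ has upper Minkowski dimension less than two.
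\end{abstract}

\section{Introduction}

Fix $n\ge2$, $K\in[1,\infty)$, a domain $\Omega\subset\R^n$ and a non-empty closed set $\Gamma\subset\R^{n\times n}$. With $|\cdot|$ the operator norm, put
\[
\mc K\equiv\{X\in\R^{n\times n}:|X|^n\le K\det X\},\qquad
\mc E_\Gamma\equiv\{X:X-A\in\mc K\text{ for all }A\in\Gamma\}.
\]
The set $\mc E_\Gamma$ is the \emph{$K$-quasiconformal envelope} of $\Gamma$ \cite{FS,KSz}.\footnote{In \cite{DGT} it is defined with $A-X$ in place of $X-A$. This is the same for even $n$, and for odd $n$ it amounts to replacing $(u,\Gamma)$ by $(-u,-\Gamma)$. Taking $\Gamma$ closed is no restriction, as neither $\mc E_\Gamma$ nor $\dist(\cdot,\Gamma)$ changes under closure.}
By a \emph{solution} we mean a map $u\in W^{1,n}_\loc(\Omega,\R^n)$ with
\begin{equation}\label{eq:inc}
\D u\in\mc E_\Gamma\quad\text{a.e.\ in }\Omega,
\end{equation}
that is, a map such that $u-A$ is $K$-quasiregular for every $A\in\Gamma$. We call $\Gamma$ \emph{$K$-elliptic} if $A-B\in\mc K$ for all $A,B\in\Gamma$. A solution can only meet $\Gamma$ in the part $\Gamma\cap\mc E_\Gamma$, which is always $K$-elliptic.

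\subsection{Main results}

The following problem was posed for elliptic sets by De Philippis, Guerra and Tione \cite[Question 1.1]{DGT}.

\begin{question}\label{Q}
Is every solution with $|\{\D u\in\Gamma\}|>0$ affine?
\end{question}

For a single matrix this is a classical theorem of Reshetnyak \cite{Res}. The main theorem of \cite{DGT} gives a positive answer if $\Gamma$ satisfies the \emph{rigidity estimate}
\begin{equation}\label{eq:rig}
\inf_{A\in\Gamma}\int_{\frac12B}|\D v-A|^n\dx\le C_\Gamma\int_B\dist(\D v,\Gamma)^n\dx
\end{equation}
for all balls $B$ and all $v\in W^{1,n}(B,\R^n)$. This estimate holds for $\textup{SO}(n)$ \cite{FJM} and for smooth closed elliptic curves in $\R^{2\times2}$ \cite{LLP}. Borken \cite{Bor} has recently characterized the compact $C^1$ submanifolds with such an estimate, and proved its stability under small Lipschitz perturbations. Our first theorem dispenses with \eqref{eq:rig}.

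\begin{theorem}\label{thm:main}
Let $\Gamma\subset\R^{n\times n}$ be any closed set and let $u$ be a non-affine solution.
\begin{enumerate}
\item If $n\ge3$, then $\dist(\D u,\Gamma)>0$ a.e.\ in $\Omega$.
\item If $n=2$ and $S\subset\Gamma$ has $\mc H^2(S)=0$, then $\D u\notin S$ a.e.\ in $\Omega$. In particular, if $\mc H^2(\Gamma\cap\mc E_\Gamma)=0$, then $\dist(\D u,\Gamma)>0$ a.e.\ in $\Omega$.
\end{enumerate}
\end{theorem}

For $n=2$, estimate \eqref{eq:rig} forces $\mc H^2(\Gamma\cap\mc E_\Gamma)=0$ (Proposition \ref{prop:rig}), so Theorem \ref{thm:main} contains \cite[Theorem 1.3]{DGT}. For odd $n$ the set $\Gamma\cap\mc E_\Gamma$ has at most one point, and (i) reduces to Reshetnyak's theorem. For even $n$ it can be large: every set of quaternions, viewed in $\R^{4\times4}$, is $1$-elliptic.

The next theorem quantifies these statements.

\begin{theorem}\label{thm:quant}
Let $\Omega'\Subset\Omega$ be open and let $u$ be a solution with
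\begin{equation}\label{eq:M}
\int_\Omega|\D u|^n\dx\le M,\qquad \inf_{A\in\Gamma}\int_{\Omega'}|\D u-A|^n\dx\ge M^{-1}.
\end{equation}
There are $C,\theta>0$, depending only on $n,K,M,\Omega,\Omega'$, for which the following holds.
\begin{enumerate}
\item If $n\ge3$, or if $n=2$ and $u-A$ is locally injective for all $A\in\Gamma$, then
\[
|\{x\in\Omega':\dist(\D u(x),\Gamma)<t\}|\le Ct^\theta\quad\text{for all }t>0.
\]
\item If $n=2$, then for every countable family of balls $B(A_i,t_i)$ with centers $A_i\in\Gamma$,
\[
\Big|\Big\{x\in\Omega':\D u(x)\in\bigcup_iB(A_i,t_i)\Big\}\Big|\le C\Big(\sum_it_i^2\Big)^\theta.
\]
\end{enumerate}
\end{theorem}

In case (i) we obtain $\int_{\Omega'}\dist(\D u,\Gamma)^{-\theta/2}\dx\le C$. This is the conclusion of \cite[Theorem 1.4]{DGT}, now for arbitrary $\Gamma$ and with constants that do not depend on $\Gamma$. The exponent has to depend on $M$, as $u=z^m$ and $\Gamma=\{0\}$ show.

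In the plane, the two theorems lead to necessary and sufficient conditions.

\begin{theorem}\label{thm:sharp}
Let $\Gamma\subset\R^{2\times2}$ be closed and $K$-elliptic.
\begin{enumerate}
\item Question \ref{Q} has a positive answer in every domain if and only if $\mc H^2(\Gamma)=0$.
\item If $\Gamma$ is compact, the following are equivalent:
\begin{itemize}
\item[\normalfont(a)] for every domain $\Omega$, every non-affine solution $u$ and every $\Omega'\Subset\Omega$, there is $\e>0$ with $\dist(\D u,\Gamma)^{-\e}\in L^1(\Omega')$;
\item[\normalfont(b)] the upper Minkowski dimension of $\Gamma$ is less than $2$.
\end{itemize}
\end{enumerate}
\end{theorem}

Thus Question \ref{Q} is settled for all $K$-elliptic sets in all dimensions.

\subsection{Rough sets and nonlinear Beltrami equations}\label{sec:beltrami}

For $n=2$ we identify a matrix $A$ with $(a_+,a_-)\in\C^2$ through $Az=a_+z+a_-\bar z$. Then $\D u=(\p_zu,\p_{\bar z}u)$ and
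\begin{equation}\label{eq:k}
\mc K=\{|a_-|\le k|a_+|\},\qquad k\equiv\frac{K-1}{K+1}.
\end{equation}
Every set $\Gamma\subset\C\times\{0\}$ is therefore elliptic, and for such a set \eqref{eq:inc} reads
\begin{equation}\label{eq:belt}
|\p_{\bar z}u|\le k\dist(\p_zu,\Gamma).
\end{equation}
Under \eqref{eq:belt}, $\p_zu\in\Gamma$ is equivalent to $\D u\in\Gamma$. Hence Theorem \ref{thm:sharp}(i) has the following special case.

\begin{corollary}
Let $\Gamma\subset\C$ be closed and $0\le k<1$. All non-affine $W^{1,2}_\loc$ solutions of \eqref{eq:belt} satisfy $\p_zu\notin\Gamma$ a.e.\ if and only if $\Gamma$ has zero area.
\end{corollary}

The positive statement was proved for a line by J\"a\"askel\"ainen \cite{Jaa} and for smooth closed curves in \cite[Corollary 1.6]{DGT}. It now holds for all rectifiable curves, and these need not satisfy \eqref{eq:rig}.

\begin{example}[A spiral]
The arc $\Gamma\equiv\{s^{-2}e^{is}:s\ge1\}\cup\{0\}\subset\C$ has finite length, so both parts of Theorem \ref{thm:sharp} apply to it. On the other hand, $\dist(a,\Gamma)\le4\pi|a|^{3/2}$ for $|a|\le1$. For $v=tz^2/2$ in the unit disc and $t\to0$, the left side of \eqref{eq:rig} is at least $ct^2$ and the right side is $O(t^3)$.
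\end{example}

\begin{example}[Quasiconformal maps]
Suppose that $u-A$ is injective for all $A\in\Gamma$. Then Proposition \ref{prop:local} gives $\dist(\D u,\Gamma)^{-\e}\in L^1_\loc$ with $\e=\e(n,K)$, whatever $\Gamma$ is. This situation arises, with $\Gamma=\textup{SO}(2)$, from the planar Monge--Amp\`ere equation \cite[\S6]{DGT}. For that equation the optimal exponent was found by Lu, Yan, Yu and Zhou \cite{LYYZ}. Our exponents come from compactness, and we do not determine their optimal values.
\end{example}

\subsection{Strategy of the proof}

The argument of \cite{DGT} uses \eqref{eq:rig} to show that, at every scale, $\dist(\D u,\Gamma)$ is comparable on average to the distance of $\D u$ from the best single matrix in $\Gamma$. We study instead the cubes on which this comparison fails. Along such cubes $u$ blows up to a non-affine map all of whose directional derivatives are quasiregular. The compactness comes from difference quotients, as in \v Sver\'ak's work \cite{Sve}. The Hessian of the limit is the product of a commutative division algebra, so $n=2$ by a theorem of Hopf \cite{Hopf}.

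In the plane these cubes do occur, but each of them contains a branch point of $u-A$ for all $A\in\Gamma$ in a ball of definite size. Since a single map $u-A$ has few branch points, the balls have bounded overlap. A length--area argument then bounds the size of $\Gamma$ from below. This step is inspired by Gehring's proof of higher integrability \cite{Geh} and by Semmes' theorem on the absolute continuity of quasisymmetric maps of arbitrary subsets of $\R^n$ \cite{Sem}, although we do not use the latter. Power decay follows from an iteration in the style of Krylov and Safonov \cite{KSa}.

\subsection*{Outline}
Section \ref{sec:prelim} collects the tools, and Section \ref{sec:contact} contains the blow-up analysis. Theorems \ref{thm:main}, \ref{thm:quant} and \ref{thm:sharp} are proved in Sections \ref{sec:qual}, \ref{sec:quant} and \ref{sec:sharp}. The appendix recalls the proofs of two classical lemmas.

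\section{Preliminaries and Notation}\label{sec:prelim}

Cubes are open, with sides parallel to the axes. We write $\ell(Q)$ for the side length, $\lambda Q$ for the concentric dilate, and
\[
Q^*\equiv8nQ,\qquad \|g\|_Q\equiv\Big(\fint_Q|g|^n\dx\Big)^{1/n}.
\]
Note that $Q\subset Q_0$ implies $Q^*\subset Q_0^*$. The \emph{children} of $Q$ are its $2^n$ dyadic subcubes of side $\ell(Q)/2$. Open balls of matrices are denoted by $B(A,t)$, open discs in $\R^2$ by $D(a,r)$, and $\mathbb D\equiv D(0,1)$. Matrices are identified with linear maps.

The largest singular value of $X\in\mc K$ is at most $K$ times the smallest. Thus
\begin{equation}\label{eq:column}
|X|\le K|Xe_1|\quad\text{for }X\in\mc K,
\end{equation}
and every non-zero element of $\mc K$ is invertible. We will need the following form of Hopf's theorem \cite{Hopf}, proved in Appendix \ref{app}.

\begin{lemma}\label{lem:hopf}
Let $T\colon\R^n\times\R^n\to\R^n$ be a non-zero symmetric bilinear map with $T(e,\cdot)\in\mc K$ for all $e\in\R^n$. Then $T(e,e')\ne0$ whenever $e,e'\ne0$, and $n=2$.
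\end{lemma}

\subsection{Quasiregular mappings}

A map $f\in W^{1,n}_\loc(U,\R^n)$ is \emph{$K$-quasiregular} if $\D f\in\mc K$ a.e. We put $N(f,V)\equiv\sup_y\#(f^{-1}(y)\cap V)$. A \emph{branch point} of $f$ is a point at which $f$ is not a local homeomorphism. The following facts can be found in \cite{IM,Res,Ric}.

\begin{theorem}\label{thm:qr}
Let $f$ and $f_j$ be $K$-quasiregular in a domain $U$.
\begin{enumerate}
\item $f$ is continuous and differentiable a.e., and $|f(E)|\le\int_E\det\D f\dx$ for measurable $E\subset U$. If $f$ is not constant, it is open and discrete, and $\#(f^{-1}(y)\cap V)\le\deg(f,V,y)$ for all domains $V\Subset U$ and all $y\notin f(\p V)$.
\item There is $p=p(n,K)>n$ with $(\fint_Q|\D f|^p\dx)^{1/p}\le C(n,K)\|\D f\|_{2Q}$ whenever $2Q\subset U$.
\item If $(\D f_j)$ is bounded in $L^n_\loc$ and $(f_j)$ is bounded at one point, then a subsequence converges to a $K$-quasiregular map, locally uniformly and weakly in $W^{1,n}_\loc$. If the limit is constant, then $\D f_j\to0$ in $L^n_\loc$ along this subsequence.
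\end{enumerate}
\end{theorem}

The next lemma goes back to Martio \cite{Mar}, see also \cite{HKZ}. It follows by iterating the version for balls in \cite[Lemma 2.4]{DGT}.

\begin{lemma}[Doubling]\label{lem:doubling}
If $f$ is $K$-quasiregular in $Q^*$ and $N(f,Q^*)\le N$, then $\|\D f\|_{4Q}\le L\|\D f\|_Q$, where $L=L(n,K,N)\ge2$.
\end{lemma}

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
For $g\in W^{1,n}_\loc(U,\R^n)$ and $0\le\phi\in C_c^\infty(U)$,
\begin{equation}\label{eq:cacc}
\int\phi^n|\D g|^n\dx\le C(n,K)\int\Big(|\nabla\phi|^n|g|^n+\phi^n\dist(\D g,\mc K)^n\Big)\dx.
\end{equation}
Consequently, if $v\in W^{1,n}_\loc(U,\R^n)$ and $\D v(\cdot+h)-\D v\in\mc K$ a.e.\ in $U\cap(U-h)$ for every $h$, then $v\in W^{2,n}_\loc$ and $\p_ev$ is $K$-quasiregular for every $e\in\R^n$.
\end{lemma}

\begin{proof}
If $s=\dist(Z,\mc K)$, then $|Z|^n-K\det Z\le Cs(|Z|+s)^{n-1}$, and hence $|Z|^n\le2K\det Z+Cs^n$ by Young's inequality. Integration by parts gives
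\[
\Big|\int\phi^n\det\D g\dx\Big|\le C\int|g||\nabla\phi|\,\phi^{n-1}|\D g|^{n-1}\dx,
\]
and \eqref{eq:cacc} follows from Young's inequality again. Taking $g=v(\cdot+h)-v$ shows that the difference quotients of $\D v$ are bounded in $L^n_\loc$. So $v\in W^{2,n}_\loc$, and $t^{-1}(\D v(\cdot+te)-\D v)\to\D\p_ev$ in $L^n_\loc$ as $t\downarrow0$. Since $\mc K$ is a closed cone, $\D\p_ev\in\mc K$ a.e.
\end{proof}

In the plane, branch points are stable. This is also proved in Appendix \ref{app}.

\begin{lemma}[Hurwitz]\label{lem:hurwitz}
Let $f_j$ be $K$-quasiregular in a bounded domain $U\subset\R^2$ and converge locally uniformly to a non-constant map $f$. Let $V\subset U$ be open and $F\subset U$ compact.
\begin{enumerate}
\item If $f$ has a branch point in $V$, then so does $f_j$ for all large $j$.
\item For large $j$, the number of branch points of $f_j$ in $F$ is bounded independently of $j$. It is zero if $f$ has no branch point in $F$.
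\end{enumerate}
\end{lemma}

\subsection{Admissible pairs and a bound on the multiplicity}

\begin{definition}
The pair $(u,\Gamma)$ is \emph{$N$-admissible} on a cube $Q_0$ if, for every $A\in\Gamma$, the map $u-A$ is $K$-quasiregular in $Q_0^*$ and $N(u-A,Q_0^*)\le N$. For cubes $Q\subset Q_0$ we then set
\[
\omega(Q)\equiv\min_{A\in\Gamma}\|\D u-A\|_Q,\qquad d\equiv\dist(\D u,\Gamma),
\]
and we denote by $P_Q\in\Gamma$ a matrix attaining the minimum.
\end{definition}

Admissibility passes to subcubes of $Q_0$ and to non-empty closed subsets of $\Gamma$. It is preserved by translations and dilations of the domain, and by the substitution $(u,\Gamma)\mapsto((u-P)/s,(\Gamma-P)/s)$ for $P\in\R^{n\times n}$ and $s>0$. Since no $u-A$ is constant on a cube, $\omega(Q)>0$. If $Q'$ is a child of $Q$, then $Q\subset4Q'$, and Lemma \ref{lem:doubling} gives
\begin{equation}\label{eq:child}
\omega(Q)\le\|\D u-P_{Q'}\|_Q\le2\|\D u-P_{Q'}\|_{4Q'}\le2L\,\omega(Q').
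\end{equation}

The following is a variant of \cite[Proposition 4.1]{DGT}, with the same idea of proof.

\begin{lemma}\label{lem:mult}
Let $u$ be a solution satisfying \eqref{eq:M} and let $Q^*\Subset\Omega$. Then $(u,\Gamma)$ is $N$-admissible on $Q$ and $\omega(Q)\ge c>0$, where $N$ and $c$ depend only on $n,K,M,\Omega,\Omega',Q$.
\end{lemma}

\begin{proof}
After shrinking $\Omega$ we may assume that it is bounded. Let $A\in\Gamma$ and $m\equiv\|\D u-A\|_{L^n(\Omega')}\ge M^{-1/n}$. Since $|A||\Omega'|^{1/n}\le m+M^{1/n}\le(1+M^{2/n})m$, the map $f\equiv(u-A)/m$ satisfies
\[
\|\D f\|_{L^n(\Omega')}=1,\qquad\|\D f\|_{L^n(\Omega)}\le M'=M'(n,M,\Omega,\Omega').
\]
It suffices to show that any sequence $(f_j)$ of $K$-quasiregular maps with these two properties has a subsequence along which $N(f_j,Q^*)$ is bounded and $\|\D f_j\|_Q$ is bounded away from zero.

Subtracting constants and using Theorem \ref{thm:qr}(iii), we may assume that $f_j$ converges to a non-constant quasiregular map $f$. Then $\liminf\|\D f_j\|_Q\ge\|\D f\|_Q>0$. Given $x\in\overline{Q^*}$, discreteness provides a ball $V\Subset\Omega$ centered at $x$ with $f(x)\notin f(\p V)$. By uniform convergence there is a neighborhood $W\subset V$ of $x$ such that, for large $j$ and all $y\in f_j(W)$, we have $y\notin f_j(\p V)$ and $\deg(f_j,V,y)=\deg(f,V,f(x))$. Hence $N(f_j,W)\le\deg(f,V,f(x))$ by Theorem \ref{thm:qr}(i). Finitely many such $W$ cover $\overline{Q^*}$.
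\end{proof}

In statements about $N$-admissible pairs, all constants depend only on $n$, $K$ and $N$.

\section{Cubes of almost contact}\label{sec:contact}

Let $(u,\Gamma)$ be $N$-admissible on $Q_0$. We say that $Q\subset Q_0$ is an \emph{$\eta$-contact cube} if
\[
|\{x\in Q:d(x)>\eta\,\omega(Q)\}|\le\eta|Q|.
\]
For $n=2$ and a square $V$ in the domain of $u$, we put
\[
\mc B(V)\equiv\{A\in\Gamma:u-A\text{ has a branch point in }V\}.
\]
This set increases with $V$. The main result of this section is the following.

\begin{proposition}\label{prop:contact}
There is $\eta_0\in(0,1)$ with the following properties.
\begin{enumerate}
\item If $n\ge3$, there are no $\eta_0$-contact cubes.
\item If $n=2$ and $Q$ is an $\eta_0$-contact square, then $\diam\mc B(Q)\ge\eta_0\,\omega(Q)$, and there is $A_Q\in\Gamma$ such that
\begin{equation}\label{eq:AQ}
\{A\in\Gamma:|(A-A_Q)e_1|\le2\eta_0\,\omega(Q)\}\subset\mc B(Q).
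\end{equation}
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:contact}}

Suppose that the statement fails for $\eta_0=1/j$, for every $j\ge2$. After normalizing, we have pairs $(u_j,\Gamma_j)$ which are $N$-admissible on the unit cube $Q$ centered at $0$, with
\[
u_j(0)=0,\qquad0\in\Gamma_j,\qquad\|\D u_j\|_Q=\omega_j(Q)=1,
\]
and for which $Q$ is a $1/j$-contact cube. If $n=2$, the conclusion of (ii) fails for each $j$. We pass to subsequences without relabeling.

\medskip
\noindent\textbf{Step 1: compactness.}
Each $u_j$ is $K$-quasiregular, and $\|\D u_j\|_{4Q}\le L$. By Theorem \ref{thm:qr}, $u_j\to v$ locally uniformly in $4Q$, and $(\D u_j)$ is bounded in $L^p(Q)$ for some $p>n$. Since $d_j\le|\D u_j|$ and $d_j\to0$ in measure on $Q$, it follows that $d_j\to0$ in $L^n(Q)$.

Fix $h\in\R^n$. If $A\in\Gamma_j$ is nearest to $\D u_j(x)$, then $\D u_j(x+h)-A\in\mc K$. Therefore
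\begin{equation}\label{eq:increment}
\dist\big(\D u_j(x+h)-\D u_j(x),\mc K\big)\le d_j(x)\quad\text{for a.e.\ }x\in Q\cap(Q-h).
\end{equation}
Applying \eqref{eq:cacc} to $u_j(\cdot+h)-u_j$, we get for $0\le\phi\in C_c^\infty(Q)$ and small $h$
\[
\int\phi^n|\D u_j(\cdot+h)-\D u_j|^n\dx\le C_\phi\Big(|h|^n+\int_Qd_j^n\dx\Big).
\]
By the Kolmogorov--Riesz criterion, $(\D u_j)$ is precompact in $L^n_\loc(Q)$. In view of the $L^p$ bound, $\D u_j\to\D v$ in $L^n(Q)$. We may also assume that $\D u_j\to\D v$ and $d_j\to0$ a.e.\ in $Q$.

The map $v$ is not affine in $Q$. Indeed, if $\D v\equiv X$ there, then
\[
1=\omega_j(Q)\le\|\D u_j-X\|_Q+\dist(X,\Gamma_j)\le2\|\D u_j-X\|_Q+\|d_j\|_Q\to0.
\]

\medskip
\noindent\textbf{Step 2: the Hessian of the limit.}
By \eqref{eq:increment} and Lemma \ref{lem:cacc}, $v\in W^{2,n}_\loc(Q)$ and every $\p_ev$ is $K$-quasiregular in $Q$. In particular $v\in C^1(Q)$, and $\D v$ is differentiable a.e. Considering first countably many directions, we see that for a.e.\ $x\in Q$ the symmetric bilinear map $T_x\equiv\D^2v(x)$ satisfies $T_x(e,\cdot)\in\mc K$ for all $e$. As $v$ is not affine, $T_x\ne0$ on a set of positive measure. By Lemma \ref{lem:hopf}, $n=2$. This proves (i).

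\medskip
\noindent\textbf{Step 3: branch points.}
Let $G$ be the set of those $x\in Q$ at which $\D v$ is differentiable, $T_x$ satisfies the hypotheses of Lemma \ref{lem:hopf}, $\D u_j(x)\to\D v(x)$, $d_j(x)\to0$, and $\D u_j(x)\in\mc E_{\Gamma_j}$ for all $j$. Then $|G|>0$. We claim that, along any subsequence,
\begin{equation}\label{eq:claim}
x\in G,\quad A_j\in\Gamma_j,\quad(A_j-\D v(x))e_1\to0\quad\implies\quad A_j\in\mc B_j(Q)\text{ for large }j.
\end{equation}
By \eqref{eq:column}, $|\D u_j(x)-A_j|\le K|(\D u_j(x)-A_j)e_1|\to0$. So $u_j-A_j$ converges locally uniformly to the non-constant map $f\equiv v-\D v(x)$. We have
\[
f(x+h)-f(x)=\tfrac12T_x(h,h)+o(|h|^2),
\]
and $|T_x(h,h)|\ge c_x|h|^2$ with $c_x>0$ by Lemma \ref{lem:hopf}. Thus the local degree of $f$ at $x$ is the winding number of $h\mapsto T_x(h,h)$ on the unit circle. This map is even, so its winding number is even. A local homeomorphism has local degree $\pm1$, and hence $x$ is a branch point of $f$. Lemma \ref{lem:hurwitz}(i) now gives \eqref{eq:claim}.

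Since $\D^2v=0$ a.e.\ on each level set of $\D v$, there are $x_0,x_1\in G$ with $\D v(x_0)\ne\D v(x_1)$. Choose $A_j^0,A_j^1\in\Gamma_j$ converging to $\D v(x_0)$ and $\D v(x_1)$. By \eqref{eq:claim}, both lie in $\mc B_j(Q)$ for large $j$, and so $\diam\mc B_j(Q)\ge1/j$ for large $j$. Moreover, \eqref{eq:AQ} holds with $A_Q=A_j^0$ and $\eta_0=1/j$ for large $j$. Otherwise, along a subsequence, there would be $A_j\in\Gamma_j\setminus\mc B_j(Q)$ with $|(A_j-A_j^0)e_1|\le2/j$, against \eqref{eq:claim}. So (ii) holds for large $j$, a contradiction.\qed

\subsection{A packing estimate}

In this subsection $n=2$.

\begin{lemma}\label{lem:branch}
For every square $Q\subset Q_0$:
\begin{enumerate}
\item if $A\in\Gamma$, then $u-A$ has at most $C$ branch points in $Q$;
\item if $A\in\mc B(3Q)$, then $|A-P_Q|\le C\omega(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts we argue by contradiction, with $Q$ the unit square and counterexamples $(u_j,\Gamma_j,A_j)$ such that $u_j(0)=0$.

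For (i), let $f_j\equiv(u_j-A_j)/\|\D u_j-A_j\|_Q$. By Lemma \ref{lem:doubling} and Theorem \ref{thm:qr}(iii), a subsequence converges locally uniformly in $4Q$ to a non-constant map. By Lemma \ref{lem:hurwitz}(ii), the number of branch points in $\overline Q$ stays bounded.

For (ii), let $P_j\in\Gamma_j$ attain $\omega_j(Q)$, and suppose that $s_j\equiv|A_j-P_j|$ satisfies $\omega_j(Q)/s_j\to0$. We may assume $(P_j-A_j)/s_j\to X$ with $|X|=1$. As $\|\D u_j-P_j\|_{4Q}\le L\omega_j(Q)$, the maps $(u_j-A_j)/s_j$ converge to $X$ locally uniformly in $4Q$. Then $X\in\mc K\setminus\{0\}$ is invertible. By Lemma \ref{lem:hurwitz}(ii), $u_j-A_j$ has no branch point in $\overline{3Q}$ for large $j$.
\end{proof}

To every $\eta_0$-contact square $Q$ we attach a matrix $A_Q$ as in Proposition \ref{prop:contact} and the disc
\[
D_Q\equiv D(A_Qe_1,\eta_0\,\omega(Q)).
\]
Note that $A_Q\in\mc B(Q)$.

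\begin{lemma}[Packing]\label{lem:packing}
If $\mc P$ is a family of disjoint $\eta_0$-contact squares in $Q_0$, then
\[
\sum_{Q\in\mc P}\mathbf 1_{D_Q}\le C\qquad\text{and}\qquad\sum_{Q\in\mc P}\omega(Q)^2\le C\omega(Q_0)^2.
\]
\end{lemma}

\begin{proof}
Suppose that $D_{Q_1},\dots,D_{Q_m}$ have a common point, for distinct $Q_l\in\mc P$, and that $\omega(Q_1)$ is the smallest of the $\omega(Q_l)$. Then $|(A_{Q_1}-A_{Q_l})e_1|\le2\eta_0\,\omega(Q_l)$ for all $l$. By \eqref{eq:AQ}, the single map $u-A_{Q_1}$ has a branch point in each $Q_l$. So $m\le C$ by Lemma \ref{lem:branch}(i).

For $Q\in\mc P$ we have $A_Q\in\mc B(Q_0)$ and $\eta_0\,\omega(Q)\le\diam\mc B(Q)\le\diam\mc B(Q_0)$. By Lemma \ref{lem:branch}(ii), all the $D_Q$ lie in $D(P_{Q_0}e_1,C\omega(Q_0))$. Comparing areas gives the second estimate.
\end{proof}

\section{A unique continuation principle}\label{sec:qual}

By a \emph{family} we mean a countable collection $\mc F=\{B(A_i,t_i)\}$ of balls with centers in $\Gamma$. We write
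\[
E(\mc F)\equiv\Big\{x:\D u(x)\in\bigcup_iB(A_i,t_i)\Big\}.
\]
We treat the two parts of Theorem \ref{thm:quant} together, measuring families differently in each.

\smallskip
\noindent\textbf{Case I:} $n\ge3$, or $n=2$ and all the maps $u-A$, $A\in\Gamma$, are locally injective. Here $\|\mc F\|\equiv\sup_it_i$.

\smallskip
\noindent\textbf{Case II:} $n=2$. Here $\|\mc F\|\equiv(\sum_it_i^2)^{1/2}$.

\subsection{A density estimate}

\begin{proposition}\label{prop:density}
There is $\sigma\in(0,1)$ such that, in either case, if $(u,\Gamma)$ is $N$-admissible on $Q_0$ and $\mc F$ is a family, then
\[
|E(\mc F)\cap Q_0|>(1-\sigma)|Q_0|\quad\implies\quad\|\mc F\|\ge\sigma\,\omega(Q_0).
\]
\end{proposition}

\begin{proof}
Suppose that $E\equiv E(\mc F)\cap Q_0$ has measure greater than $(1-\sigma)|Q_0|$, while $\|\mc F\|<\sigma\,\omega(Q_0)$. Since $d<\sigma\,\omega(Q_0)$ on $E$, the cube $Q_0$ is a $\sigma$-contact cube. In Case I this contradicts Proposition \ref{prop:contact} as soon as $\sigma\le\eta_0$; if $n=2$, this is because $\mc B(Q_0)=\emptyset$.

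Consider Case II. Discarding balls, we may assume that $\mc F$ is finite. We may then replace $\Gamma$ by the finite set of centers $\{A_i\}$, since this preserves admissibility and does not decrease $\omega(Q_0)$. We normalize so that $\ell(Q_0)=\omega(Q_0)=1$. Put $\eta\equiv\eta_0/(2L)$ and assume $\sigma\le\eta$. Then $Q_0$ is an $\eta$-contact square.

\medskip
\noindent\textbf{Step 1: a finite partition.}
By \eqref{eq:child} and $2L\ge4$, each child of an $\eta$-contact square is an $\eta_0$-contact square. Let $Z$ be the set of points of $Q_0$ which are branch points of some $u-A$, $A\in\Gamma$. This set is finite, because $\Gamma$ is. By Proposition \ref{prop:contact}, an $\eta$-contact square contains a point of $Z$ in each of its four children. The side lengths of $\eta$-contact squares are therefore bounded below.

Let $\mc P$ consist of the maximal dyadic subsquares of $Q_0$ which are not $\eta$-contact squares. It follows that $\mc P$ is a finite partition of $Q_0$, up to a null set. Each $Q\in\mc P$ is the child of an $\eta$-contact square, and so it is an $\eta_0$-contact square. We will estimate
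\[
\Sigma\equiv\sum_{Q\in\mc P}\omega(Q)\ell(Q)
\]
from both sides.

\medskip
\noindent\textbf{Step 2: $\Sigma\ge c$.}
Let $g\equiv\sum_{Q\in\mc P}A_Q\mathbf 1_Q$. Suppose that $Q,Q'\in\mc P$ are adjacent and $\ell(Q')\le\ell(Q)$. Then $Q'\subset3Q$, so both $A_Q$ and $A_{Q'}$ belong to $\mc B(3Q)$. By Lemma \ref{lem:branch}(ii), $|A_Q-A_{Q'}|\le C\omega(Q)$. Charging each interface to the larger of its two squares, we see that the total variation of $g$ in $Q_0$ is at most $C\Sigma$.

The Sobolev--Poincar\'e inequality in $BV$ gives $\|g-\bar g\|_{Q_0}\le C\Sigma$, where $\bar g$ is the mean of $g$. Some value $A\in\Gamma$ of $g$ satisfies $|A-\bar g|\le\|g-\bar g\|_{Q_0}$, and thus $\|g-A\|_{Q_0}\le C\Sigma$. By Lemma \ref{lem:branch}(ii) again, $\|\D u-A_Q\|_Q\le C\omega(Q)$, so that
\[
\|\D u-g\|_{Q_0}^2\le C\sum_{Q\in\mc P}\omega(Q)^2\ell(Q)^2\le C\Sigma^2.
\]
Hence $1=\omega(Q_0)\le\|\D u-A\|_{Q_0}\le C\Sigma$.

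\medskip
\noindent\textbf{Step 3: $\Sigma\le C\sqrt\sigma$.}
Let $\mc P_1\equiv\{Q\in\mc P:|Q\setminus E|>\frac\eta2|Q|\}$ and $\mc P_2\equiv\mc P\setminus\mc P_1$. The squares of $\mc P_1$ have total area at most $2\sigma/\eta$. By Lemma \ref{lem:packing} and the Cauchy--Schwarz inequality,
\[
\sum_{Q\in\mc P_1}\omega(Q)\ell(Q)\le C\sqrt\sigma.
\]

Let $Q\in\mc P_2$. As $Q$ is not an $\eta$-contact square, the set $\{x\in Q\cap E:d(x)>\eta\,\omega(Q)\}$ has measure greater than $\frac\eta2|Q|$. By Chebyshev's inequality it contains a point $x$ with $|\D u(x)-P_Q|\le(2/\eta)^{1/2}\omega(Q)$. Choose $i$ with $\D u(x)\in B(A_i,t_i)$. Then $t_i>d(x)>\eta\,\omega(Q)$, and
\[
|A_Q-A_i|\le|A_Q-P_Q|+|P_Q-\D u(x)|+t_i\le Ct_i.
\]
Thus $D_Q\subset D(A_ie_1,Ct_i)$. The discs $D_Q$ have bounded overlap, and so
\[
\sum_{Q\in\mc P_2}\omega(Q)^2\le C\Big|\bigcup_iD(A_ie_1,Ct_i)\Big|\le C\sum_it_i^2\le C\sigma^2.
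\]
Since $\sum_{Q\in\mc P}\ell(Q)^2=1$, we conclude that $\sum_{Q\in\mc P_2}\omega(Q)\ell(Q)\le C\sigma$.

Steps 2 and 3 are incompatible if $\sigma$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If $n\ge3$, put $S\equiv\Gamma$. If $n=2$, we may enlarge $S$ to a Borel subset of $\Gamma$ with $\mc H^2(S)=0$. Suppose that $|\{\D u\in S\}\cap Q_0|>0$ for some cube with $Q_0^*\Subset\Omega$.

Choose a domain $\Omega'\Subset\Omega$ on which $u$ is not affine, and a domain $\Omega''\Subset\Omega$ containing $\overline{\Omega'}\cup\overline{Q_0^*}$. Then \eqref{eq:M} holds for some $M$, with $\Omega''$ in place of $\Omega$. By Lemma \ref{lem:mult}, $(u,\Gamma)$ is $N$-admissible on $Q_0$ for some $N$. Let $\sigma$ be the corresponding constant in Proposition \ref{prop:density}.

By the Lebesgue density theorem, there is a cube $Q\subset Q_0$ with $|\{\D u\in S\}\cap Q|>(1-\sigma)|Q|$. But $S$ is covered by families with $\|\mc F\|$ arbitrarily small, in the sense of Case I if $n\ge3$ and of Case II if $n=2$. Since $\omega(Q)>0$, this contradicts Proposition \ref{prop:density} on $Q$. So $\D u\notin S$ a.e. The last assertion of the theorem follows by taking $S=\Gamma\cap\mc E_\Gamma$.\qed

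\section{A quantitative unique continuation principle}\label{sec:quant}

\subsection{A scale-invariant estimate}

\begin{proposition}\label{prop:local}
There are $C,\theta>0$ such that, in either case, if $(u,\Gamma)$ is $N$-admissible on $Q_0$ and $\mc F$ is a family, then
\[
|E(\mc F)\cap Q_0|\le C\Big(\frac{\|\mc F\|}{\omega(Q_0)}\Big)^\theta|Q_0|.
\]
\end{proposition}

\begin{proof}
We claim that, if $\|\mc F\|<\sigma\,\omega(Q_0)$, then there is a family $\mc F'$ with
\begin{equation}\label{eq:growth}
\|\mc F'\|\le C_1\|\mc F\|,\qquad|E(\mc F')\cap Q_0|\ge(1+\sigma/4)\,|E(\mc F)\cap Q_0|,
\end{equation}
where $C_1\ge2$. Write $E\equiv E(\mc F)\cap Q_0$ and $B_i\equiv B(A_i,t_i)$. By Proposition \ref{prop:density}, $|E|\le(1-\sigma)|Q_0|$.

Let $\mc R$ consist of the maximal dyadic cubes $R\subset Q_0$ which have a child $R'$ with $|E\cap R'|>(1-\sigma/2)|R'|$. These cubes are disjoint and cover almost all of $E$. Each of them satisfies $|E\cap R|\le(1-\sigma/2)|R|$, by maximality if $R\ne Q_0$ and by the bound on $|E|$ if $R=Q_0$. Hence
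\begin{equation}\label{eq:CZ}
|E|\le(1-\sigma/2)\sum_{R\in\mc R}|R|.
\end{equation}
Define $\lambda$ by $\lambda^n=2^{n+2}/\sigma$, and put $r_R\equiv\lambda\,\omega(R)$ and $G_R\equiv B(P_R,r_R)$. By Chebyshev's inequality,
\begin{equation}\label{eq:cheb}
|\{x\in R:\D u(x)\notin G_R\}|\le\lambda^{-n}|R|=\frac\sigma4|R'|.
\end{equation}
Let $\mc F_R$ be the set of balls of $\mc F$ which meet $G_R$. By \eqref{eq:cheb}, $|E(\mc F_R)\cap R'|>(1-\sigma)|R'|$. Proposition \ref{prop:density} on $R'$, together with \eqref{eq:child}, gives
\begin{equation}\label{eq:radius}
r_R\le C\|\mc F_R\|\le C\|\mc F\|.
\end{equation}

If some $B_i\in\mc F_R$ has $t_i\ge r_R$, then $G_R\subset3B_i$. Let $\mc R_1$ be the set of the remaining cubes. For $R\in\mc R_1$, all balls of $\mc F_R$ lie in $3G_R$. By Vitali's covering lemma there is $\mc R_2\subset\mc R_1$ such that the balls $3G_R$, $R\in\mc R_2$, are disjoint, and the balls $15G_R$, $R\in\mc R_2$, cover every $G_R$ with $R\in\mc R_1$. Set
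\[
\mc F'\equiv\{3B_i\}_i\cup\{15G_R\}_{R\in\mc R_2}.
\]
The subfamilies $\mc F_R$, $R\in\mc R_2$, are disjoint, so \eqref{eq:radius} gives $\|\mc F'\|\le C_1\|\mc F\|$ in both cases. Since $\mc F'$ covers every $G_R$, \eqref{eq:cheb} and \eqref{eq:CZ} yield
\[
|E(\mc F')\cap Q_0|\ge(1-\sigma/4)\sum_{R\in\mc R}|R|\ge\frac{1-\sigma/4}{1-\sigma/2}|E|\ge(1+\sigma/4)|E|.
\]
This proves \eqref{eq:growth}.

Now let $\tau\equiv\|\mc F\|/\omega(Q_0)$, which we may assume to be positive and finite. Define $\theta$ by $C_1^\theta=1+\sigma/4$, and let $m\ge0$ be the least integer with $C_1^m\tau\ge\sigma$. We can apply \eqref{eq:growth} $m$ times, and so
\[
|E(\mc F)\cap Q_0|\le C_1^{-m\theta}|Q_0|\le(\tau/\sigma)^\theta|Q_0|.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:quant}}

Cover $\overline{\Omega'}$ by finitely many cubes $Q$ with $Q^*\Subset\Omega$. By Lemma \ref{lem:mult} and Proposition \ref{prop:local}, every family satisfies $|E(\mc F)\cap\Omega'|\le C\|\mc F\|^\theta$, with constants depending only on $n,K,M,\Omega,\Omega'$. Here we may take the smallest of the finitely many exponents, as the estimate is trivial for $\|\mc F\|\ge1$. In Case II this is (ii), after renaming $\theta$. In Case I we obtain (i) by choosing countably many of the balls $B(A,t)$, $A\in\Gamma$, whose union is the $t$-neighborhood of $\Gamma$.\qed

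\section{Sharpness in the plane}\label{sec:sharp}

Throughout this section $n=2$, and we use the complex notation of Section \ref{sec:beltrami}. By \eqref{eq:k}, a set is $K$-elliptic exactly when it is the graph $\{a_-=H(a_+)\}$ of a $k$-Lipschitz function on a subset of $\C$. By Kirszbraun's theorem, $H$ has a $k$-Lipschitz extension to $\C$. This standard device is also used in \cite{FS,LLP}. Let $\pi(A)\equiv Ae_1=a_++a_-$. By \eqref{eq:column}, $\pi$ is bi-Lipschitz on every $K$-elliptic set.

\subsection{Solutions with large gradient image}

\begin{lemma}\label{lem:construction}
Let $\Gamma$ be $K$-elliptic and let $R>0$ be such that $\Gamma_R\equiv\{A\in\Gamma:|a_+|<R\}$ is non-empty. There is $u\in C^1(\mathbb D,\C)$ such that:
\begin{enumerate}
\item $w\equiv\p_1u$ is $K$-quasiregular, and $w(\frac12\mathbb D)$ contains the $1$-neighborhood of $\pi(\Gamma_R)$;
\item $\D u\in\mc E_{\Gamma_R}$ everywhere, and $\D u\in\mc E_\Gamma$ wherever $|\p_zu|<R$.
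\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\colon\C\to\C$ be a $k$-Lipschitz function whose graph contains $\Gamma$, and let $\tilde H\equiv H\circ\Pi$, where $\Pi$ is the nearest-point projection onto $\overline{D(0,R)}$. Then $\tilde H$ is bounded and $k$-Lipschitz, and its graph contains $\Gamma_R$. The graph of $H$ lies in $\mc E_\Gamma$, and that of $\tilde H$ lies in $\mc E_{\Gamma_R}$.

Let $\mc C$ and $\mc S$ be the Cauchy and Beurling transforms, so that $\p_{\bar z}\mc C\phi=\phi$, $\p_z\mc C\phi=\mc S\phi$, and $\mc S$ is an isometry of $L^2(\C)$ \cite[Chapter 4]{AIM}. For $m>0$, the contraction principle gives $\phi_m\in L^2(\C)$ with
\[
\phi_m=\mathbf 1_{\mathbb D}\,\tilde H(2mz+\mc S\phi_m),
\]
and $\|\phi_m\|_{L^2}$ is bounded independently of $m$. The map $u_m\equiv mz^2+\mc C\phi_m$ solves $\p_{\bar z}u_m=\tilde H(\p_zu_m)$ in $\mathbb D$. By Lemma \ref{lem:cacc} its partial derivatives are $K$-quasiregular, hence continuous, and (ii) follows. As $m\to\infty$,
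\[
\frac{\p_1u_m}{2m}=z+\frac{\mc S\phi_m+\phi_m}{2m}\to z\quad\text{in }L^2(\mathbb D).
\]
By \eqref{eq:cacc} and Theorem \ref{thm:qr}(iii), the convergence is locally uniform. By degree theory, $\p_1u_m(\frac12\mathbb D)\supset D(0,m/2)$ for large $m$. Since $\Gamma_R$ is bounded, (i) holds for large $m$.
\end{proof}

For this map, \eqref{eq:column} and (ii) give
\begin{equation}\label{eq:proj}
|\D u(z)-A|\le K|w(z)-\pi(A)|\quad\text{for all }z\in\mathbb D,\ A\in\Gamma_R.
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}}

(i) If $\mc H^2(\Gamma)=0$, apply Theorem \ref{thm:main}. Otherwise choose $R$ with $\mc H^2(\Gamma_R)>0$, so that $|\pi(\Gamma_R)|>0$, and take $u$ and $w$ from Lemma \ref{lem:construction}. By \eqref{eq:proj}, the set $E\equiv\{\D u\in\Gamma_R\}$ satisfies $w(E)\supset\pi(\Gamma_R)$. So $|E|>0$ by Theorem \ref{thm:qr}(i). The open set $\{|\p_zu|<R\}$ contains $E$, and hence it contains a disc $\Omega$ with $|E\cap\Omega|>0$. In $\Omega$ the map $u$ is a solution, and it is not affine because $w$ is discrete.

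(ii) Assume (b). There is $s<2$ such that, for each $t\le1$, the set $\Gamma$ is covered by at most $Ct^{-s}$ balls of radius $t$ centered in $\Gamma$. The doubled balls cover the $t$-neighborhood of $\Gamma$. Given a non-affine solution, we can enlarge $\Omega'$ and shrink $\Omega$ so that \eqref{eq:M} holds for some $M$. Theorem \ref{thm:quant}(ii) then gives
\[
|\{x\in\Omega':\dist(\D u,\Gamma)<t\}|\le Ct^{(2-s)\theta},
\]
and (a) holds for every $\e<(2-s)\theta$.

Assume (a). Choose $R$ with $\Gamma_R=\Gamma$. The map $u$ of Lemma \ref{lem:construction} is then a non-affine solution in $\mathbb D$. By (a), there is $\e>0$ such that the sets $E_t\equiv\{z\in\frac12\mathbb D:\dist(\D u,\Gamma)<Kt\}$ satisfy $|E_t|\le Ct^\e$. For $t\le1$, \eqref{eq:proj} shows that $w(E_t)$ contains the $t$-neighborhood $U_t$ of $\pi(\Gamma)$. As $\D w\in L^p(\frac12\mathbb D)$ for some $p>2$,
\[
|U_t|\le\int_{E_t}|\D w|^2\dx\le C|E_t|^{1-2/p}\le Ct^{\e(1-2/p)}.
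\]
Thus $\pi(\Gamma)$, and hence $\Gamma$, has upper Minkowski dimension at most $2-\e(1-2/p)$.\qed

\subsection{Comparison with the rigidity estimate}

\begin{proposition}\label{prop:rig}
If a closed set $\Gamma\subset\R^{2\times2}$ satisfies \eqref{eq:rig}, then $\mc H^2(\Gamma\cap\mc E_\Gamma)=0$.
\end{proposition}

\begin{proof}
Otherwise $\Gamma\cap\mc E_\Gamma$ is the graph of a Lipschitz function $H\colon\C\to\C$ over a set of positive area. Let $a$ be a density point of this set at which $H$ is differentiable. Put $A\equiv(a,H(a))$, and let $V$ be the tangent plane to the graph of $H$ at $A$. Then $\dist(A+X,\Gamma)=o(|X|)$ as $X\to0$ in $V$.

Homogeneous quadratic maps $q\colon\R^2\to\R^2$ form a space of dimension six, and the requirement $\D q(x)\in V$ for all $x$ consists of four linear conditions. So some $q\ne0$ satisfies it. For $v=A+tq$ in $\mathbb D$ and $t\to0$, the left side of \eqref{eq:rig} is at least $ct^2$ and the right side is $o(t^2)$, a contradiction.
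\end{proof}

\appendix

\section{Proofs of Lemmas \ref{lem:hopf} and \ref{lem:hurwitz}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:hopf}]
Each $T(e,\cdot)$ is zero or invertible. If $T(e,\cdot)=0$ for some $e\ne0$, then by symmetry every $T(e',\cdot)$ has $e$ in its kernel, and so $T=0$. This proves the first claim.

The rest is Hopf's argument. The formula $[x]\mapsto T(x,x)/|T(x,x)|$ defines a continuous map $\R\mathbb P^{n-1}\to\mathbb S^{n-1}$. It is injective: if $T(x,x)=t^2T(y,y)$ with $t>0$, then $T(x-ty,x+ty)=0$, and so $x=\pm ty$. By invariance of domain and compactness, it is a homeomorphism. For $n\ge3$ this is impossible, since $\mathbb S^{n-1}$ is simply connected and $\R\mathbb P^{n-1}$ is not.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:hurwitz}]
It is enough to prove that every subsequence has a further subsequence along which the conclusions hold. Let $\chi_j\colon\C\to\C$ be the $K$-quasiconformal map which fixes $0$ and $1$, has the Beltrami coefficient of $f_j$ in $U$, and has zero coefficient elsewhere. By Stoilow's factorization \cite[Chapter 5]{AIM}, $h_j\equiv f_j\circ\chi_j^{-1}$ is holomorphic in $\chi_j(U)$. The branch points of $f_j$ are the preimages under $\chi_j$ of the zeros of $h_j'$.

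Along a subsequence, $\chi_j\to\chi$ and $\chi_j^{-1}\to\chi^{-1}$ locally uniformly, with $\chi$ quasiconformal. Then $h_j\to h\equiv f\circ\chi^{-1}$ locally uniformly in $\chi(U)$, and $h$ is holomorphic and non-constant. Both claims follow from the classical Hurwitz theorem applied to $h_j'\to h'$.
\end{proof}

\end{document}
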